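\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Classification of Cohen-Macaulay parity binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13H10, Secondary 13F65, 05E40}
\keywords{Parity binomial edge ideal, Cohen-Macaulay, Serre's condition}

\begin{abstract}
We determine all graphs whose parity binomial edge ideal is Cohen-Macaulay. The list is the same over every field, and it is also the list for Serre's condition $(S_2)$.
\end{abstract}

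\maketitle

\section*{Introduction}

This paper concerns the Cohen-Macaulay property of a binomial ideal attached to a finite simple graph. Let $K$ be a field, $G$ a graph on $[n]$ and $S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$. The binomial edge ideal $J_G$ of \cite{HH} and \cite{MO} is generated by the minors $x_iy_j-x_jy_i$, where $\{i,j\}$ runs over the edges of $G$. Kahle, Sarmiento and Windisch \cite{KSW} introduced the \emph{parity binomial edge ideal}
\[
I_G=(x_ix_j-y_iy_j:\{i,j\}\in E(G)).
\]
After adjoining $\sqrt{-1}$, a change of coordinates turns $I_G$ into the Lov\'asz-Saks-Schrijver ideal $(x_ix_j+y_iy_j)$ of orthogonal representations in the plane. In characteristic different from $2$, it is also equivalent to the permanental edge ideal $(x_iy_j+x_jy_i)$. Both of these ideals were studied in \cite{HMSW}.

When $G$ is bipartite, $I_G$ is $J_G$ in other coordinates, and the Cohen-Macaulay ideals were classified by Bolognini, Macchia and Strazzanti \cite{BMS1}. For graphs with odd cycles only special classes have been treated. Kumar \cite{Ku} described the complete intersections and the almost complete intersections. Recently Dey, Jayanthan and Sane \cite{DJS} classified the unmixed and the Cohen-Macaulay ideals $I_G$ for cactus graphs and chordal graphs, in characteristic different from $2$. They point out that not even a conjecture was available for arbitrary graphs.

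Here we solve the Cohen-Macaulay problem for all graphs and all fields. It is shown in Theorem \ref{the:main} that $S/I_G$ is Cohen-Macaulay if and only if it satisfies $(S_2)$. For a connected non-bipartite graph this happens exactly when $G$ belongs to one of two explicit families. The graphs in the first family, called necklaces, come from odd cycles by replacing edges with certain bipartite graphs. Those in the second, called crowned necklaces, are built on a triangle or a pentagon and have one, two or three leaves. Corollary \ref{cor:lss} gives the same classification for the two related ideals above. In Example \ref{ex:acc} we see that the analogue of the accessibility condition, proposed for $J_G$ in \cite{BMS2}, is not sufficient for $I_G$.

Our starting point is an idea of Rauf and Rinaldo \cite[Theorem 2.7]{RR}: gluing two graphs at a free vertex amounts to dividing by a regular sequence of two linear forms. In Theorem \ref{the:glue} we apply this idea to certain ideals of $S/I_G$, and we allow the two glued leaves to lie in the same bipartite graph, so that odd cycles are created. We combine it with an exact sequence at a vertex, related to those of \cite{MO} and of the cone construction in \cite{RR}. This proves that both families are Cohen-Macaulay. For the converse, in Section \ref{sec:tight} we translate Hartshorne's connectedness theorem into conditions on induced subgraphs, and in Section \ref{sec:structure} we recover the graph from these conditions.

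\section{Preliminaries}\label{sec:pre}

This section fixes the notation and introduces the graphs that appear in the classification.

We identify a set $U\subseteq V(G)$ with the subgraph that it induces, and write $U+v$ and $U-v$ for adding and deleting a vertex. A vertex is \emph{adjacent} to a set if it has a neighbour in it. A subset $Q$ \emph{dominates} $U$ if every vertex of $U\setminus Q$ is adjacent to $Q$. Components are connected components, and the colour classes of a connected bipartite graph are its \emph{sides}. We denote by $\beta(U)$ the number of bipartite components of $U$, isolated vertices included, and set
\[
\omega(U)=|U|+\beta(U),\qquad R(G)=S/I_G.
\]
We have $R(G_1\sqcup G_2)=R(G_1)\otimes_KR(G_2)$. If $G$ is bipartite, then exchanging $x_i$ and $y_i$ on one colour class turns $I_G$ into $J_G$.

For $q\geq0$ the \emph{bead} $H_q$ is the graph with vertices $a_0,\ldots,a_q,b_1,\ldots,b_{q+1}$ and edges $\{a_i,b_j\}$ for $i\leq j$. Its \emph{ends} are $a_0$ and $b_{q+1}$. They are adjacent, they dominate $H_q$, and an automorphism exchanges them. The \emph{trivial} bead $H_0$ is an edge, and $H_1$ is a square.

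The \emph{string} $(q_1,\ldots,q_r)$, $r\geq1$, is obtained from a path $u_0,\ldots,u_r$ by replacing each edge $\{u_{i-1},u_i\}$ with a copy of $H_{q_i}$ having these ends. A \emph{gap} in a sequence consists of three consecutive entries $p,0,p'$ with $p,p'>0$. The string is \emph{admissible} if $q_1=q_r=0$ and there is no gap. It is a \emph{tail} with \emph{root} $u_0$ if $q_r=0$ and $(1,q_1,\ldots,q_r)$ has no gap. To attach a tail at a vertex means to identify that vertex with the root.

\begin{Lemma}\label{lem:delete}
\begin{enumerate}
\item[(a)] For $q\geq1$, deleting one end of $H_q$ leaves the tail $(q-1,0)$, rooted at the other end.
\item[(b)] Deleting the root of a tail leaves a single vertex or an admissible string.
\end{enumerate}
\end{Lemma}
\begin{proof}
In $H_q-a_0$ the vertex $b_1$ is a leaf at $a_1$, and the remaining vertices form $H_{q-1}$. This gives (a). In (b), if $r\geq2$, we obtain $(q_2,\ldots,q_r)$ when $q_1=0$, and $(0,q_1-1,q_2,\ldots,q_r)$ when $q_1>0$.
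\end{proof}

A set $Z\subseteq V(G)$ is a \emph{cut set} if each of its vertices is adjacent to at least two components of $G\setminus Z$. The basic graphs of \cite{BMS1} are $F_1=(0)$ and $F_m=(0,m-2,0)$ for $m\geq 2$. In our language the main result of that paper is the following.

\begin{Theorem}[{\cite[Theorem 6.1]{BMS1}}]\label{the:bms}
For a connected bipartite graph $G$ with at least two vertices, the following are equivalent:
\begin{enumerate}
\item[(a)] $R(G)$ is Cohen-Macaulay;
\item[(b)] $\Spec R(G)$ is connected in codimension one;
\item[(c)] $G$ is an admissible string;
\item[(d)] $\beta(G\setminus Z)=|Z|+1$ for every cut set $Z$, and every nonempty cut set $Z$ has a vertex $z$ such that $Z-z$ is a cut set.
\end{enumerate}
In this case $\dim R(G)=\omega(G)$.
\end{Theorem}

A \emph{necklace} is obtained from an odd cycle $C$ by replacing its edges with beads $H_{q_1},\ldots,H_{q_m}$, in such a way that the cyclic sequence $(q_1,\ldots,q_m)$ has no gap. If an edge $e$ of $C$ carries the trivial bead, then removing the edge $e$ leaves a connected bipartite graph. We denote by $A_e$ the side that contains both ends of $e$.

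A \emph{crowned necklace} is constructed as follows.
\begin{enumerate}
\item Take a necklace $N$ which is either the $5$-cycle, or is built on a triangle and has at most one nontrivial bead.
\item Choose a nonempty set $\mathcal E$ of pairwise intersecting edges of $C$, each carrying the trivial bead.
\item For each $e\in\mathcal E$ choose $k_e\geq1$ and add vertices $t_{e,1},\ldots,t_{e,k_e}$ and $w_{e,1},\ldots,w_{e,k_e-1}$. Join $t_{e,j}$ to all vertices of $A_e$, to all $w_{e,i}$ with $i\leq j$, and to all $t_{f,i}$ with $f\neq e$.
\item Attach one tail at each \emph{top vertex} $t_{e,k_e}$.
\end{enumerate}
For instance, the octahedron with a leaf attached at each vertex of one face is a crowned necklace.

\section{Gluing of leaves and parity binomial edge ideals}\label{sec:glue}

The aim of this section is to prove that necklaces and crowned necklaces have Cohen-Macaulay rings.

The ring $R(G)$ is $\mathbb N^n$-graded, both $x_i$ and $y_i$ having as degree the $i$-th unit vector. For $Q\subseteq V(G)$ consider the ideal
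\[
R(G,Q)=\bigoplus_{\alpha:\ \alpha_i>0\text{ for all }i\in Q}R(G)_\alpha .
\]
For $v\notin Q$ there is an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow R(G,Q+v)\longrightarrow R(G,Q)\longrightarrow R(G-v,Q)\longrightarrow0.
\end{equation}
We call the pair $(G,Q)$ \emph{good} if $R(G,Q)$ is a Cohen-Macaulay module of dimension $\omega(G)$. A disjoint union of good pairs is good. Suppose that $\beta(G-v)=\beta(G)+1$. By \eqref{eq:ses}, to prove that $(G,Q)$ is good it suffices to do so for $(G,Q+v)$ and $(G-v,Q)$. We refer to this step as \emph{splitting at $v$}.

Since $I_G$ is generated by differences of monomials, the distinct residue classes of monomials form a basis of $R(G)$. The next lemma describes them (compare \cite{HH} and \cite{KSW}).

\begin{Lemma}\label{lem:basis}
Let $\alpha\in\mathbb N^n$ have connected support $U$.
\begin{enumerate}
\item[(a)] Let $U$ be bipartite, and use the coordinates in which $I_U=J_U$. Two monomials of degree $\alpha$ are equal in $R(G)$ if and only if they have the same degree in the $y$ variables.
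\item[(b)] Let $U$ be non-bipartite. Two monomials of degree $\alpha$ are equal in $R(G)$ if and only if their degrees in the $y$ variables have the same parity.
\end{enumerate}
Moreover, $\dim R(G,Q)=\max\{\omega(U):Q\subseteq U\subseteq V(G)\}$.
\end{Lemma}
\begin{proof}
The conditions are clearly necessary, and we may assume $|U|>1$. Replace every $i\in U$ with $\alpha_i$ copies, joining copies of adjacent vertices. The resulting graph is connected, and monomials of degree $\alpha$ are represented by its colourings with the letters $x,y$. In case (a) the relations exchange the colours at the ends of an edge, and these transpositions generate all permutations.

In case (b) an edge $\{u,v\}$ gives a move $\tau_{uv}$, which changes both colours if they are equal and does nothing otherwise. For a path $u,v,w$, the composition $\tau_{vw}\tau_{uv}\tau_{vw}$ exchanges the colours of $u$ and $w$. Any two vertices are joined by a walk of even length, so again all permutations are available. Hence any two equal colours can be changed together, which proves (b).

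For arbitrary $\alpha$, the space $R(G)_\alpha$ is a tensor product over the components of the support. By (a) and (b), the degrees with support $U$ contribute to the Hilbert series a term with a pole of order $\omega(U)$ at $1$.
\end{proof}

\begin{Theorem}\label{the:glue}
Let $u,u'$ be distinct non-adjacent leaves of a graph $G'$. Assume that $u'$ lies in a bipartite component and that no path of even length joins $u$ and $u'$. Let $G$ be obtained by identifying $u'$ with $u$, and let $Q\subseteq V(G')\setminus\{u,u'\}$. If $(G',Q)$ is good, then $(G,Q)$ is good.
\end{Theorem}
\begin{proof}
The forms $l_x=x_u-x_{u'}$ and $l_y=y_u-y_{u'}$ have degree zero at the vertices of $Q$. Therefore
\[
R(G',Q)/(l_x,l_y)R(G',Q)\cong R(G,Q).
\]
Let $Q\subseteq U\subseteq V(G)$, and put $U'=U\cup\{u,u'\}\subseteq V(G')$. If $u\notin U$, then $\omega(U')\geq\omega(U)+2$, because adding a leaf never lowers $\beta$. If $u\in U$, the identification either merges the bipartite component of $u'$ in $U'$ with another component or creates an odd cycle in it. In both cases $\omega(U')=\omega(U)+2$. By Lemma \ref{lem:basis},
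\[
\dim R(G,Q)=\omega(G')-2=\omega(G).
\]
Thus $l_x,l_y$ is part of a system of parameters of the Cohen-Macaulay module $R(G',Q)$. It is a regular sequence, and the quotient is Cohen-Macaulay.
\end{proof}

\begin{Proposition}\label{prop:tails}
Let $Q$ be a nonempty connected set dominating a graph $G_0$, and let $G$ be obtained by attaching any number of tails at vertices of $Q$. Assume that $Q$ is non-bipartite, or that $G$ is bipartite and $Q\neq V(G)$. Then $(G,Q)$ is good.
\end{Proposition}
\begin{proof}
We use induction on $|V(G)\setminus V(G_0)|$. Suppose first that $G=G_0$, and put $V=V(G)$. Every set containing $Q$ is connected. If $Q$ is non-bipartite, Lemma \ref{lem:basis}(b) shows that $R(G,Q)$ is free of rank two over $K[x_i:i\in V]$, and we are done.

If $G$ is bipartite, Lemma \ref{lem:basis}(a) identifies $R(G,Q)$ with the analogous ideal $\mathfrak a(V,Q)$ of the quotient of $S$ by all $2$-minors. This quotient is Cohen-Macaulay of dimension $|V|+1$. For $v\in Q$ we have
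\[
0\longrightarrow\mathfrak a(V,Q)\longrightarrow\mathfrak a(V,Q-v)\longrightarrow\mathfrak a(V-v,Q-v)\longrightarrow0.
\]
By induction on $|Q|$ and the depth lemma, $\mathfrak a(V,Q)$ has depth $|V|+1$ whenever $Q\neq V$.

Now let $(q_1,\ldots,q_r)$ be one of the tails, built on the path $u_0,\ldots,u_r$. If $r=1$, we include its leaf in $G_0$. Let $r\geq2$. If $q_1=0$, then $(q_2,\ldots,q_r)$ is admissible, and $G$ is obtained by gluing it at the leaf $u_1$ to the graph in which the tail is replaced with $(0)$. We conclude by induction and Theorems \ref{the:bms} and \ref{the:glue}.

If $q_1>0$, we split at $u_1$. The pair $(G,Q+u_1)$ is good by induction, after including the first bead in $G_0$. By Lemma \ref{lem:delete}, $G-u_1$ has two components. One is the graph in which the tail is replaced with $(q_1-1,0)$, and the other is a vertex or an admissible string. Hence $(G-u_1,Q)$ is good as well.
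\end{proof}

\begin{Theorem}\label{the:cm}
If $G$ is a necklace or a crowned necklace, then $R(G)$ is Cohen-Macaulay of dimension $|V(G)|$.
\end{Theorem}
\begin{proof}
Let $G$ be a necklace. If some bead is trivial, then two consecutive beads are trivial. Cutting $G$ at their common vertex gives an admissible string whose leaves are at odd distance, and Theorem \ref{the:glue} applies.

Suppose that no bead is trivial. By \eqref{eq:ses}, $R(G)$ has a filtration with quotients $R(G\setminus Z,C\setminus Z)$ for $Z\subseteq C$. For $Z=\emptyset$ the pair is good by Proposition \ref{prop:tails}. Otherwise $G\setminus Z$ has $|Z|$ components, all bipartite. By Lemma \ref{lem:delete}, a component that misses $C$ is an admissible string. Any other component consists of an arc of $C\setminus Z$, its beads and two tails, so Proposition \ref{prop:tails} applies. Thus all the quotients are Cohen-Macaulay of dimension $|V(G)|$.

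Now let $G$ be a crowned necklace. We prove by induction on $|V(G)\setminus Q|$ that $(G,Q)$ is good for every set $Q$ of top vertices. If a top vertex $t$ is not in $Q$, we split at $t$. One component of $G-t$ is $N$ or a smaller crowned necklace, and the other is a vertex or an admissible string. Hence we may assume that $Q$ contains all top vertices. Let $G_0$ be the graph before the tails are attached. In each of the following cases we reduce to Proposition \ref{prop:tails}.

Case $|\mathcal E|=3$. The set $Q$ is a triangle dominating $G_0$.

Case $\mathcal E=\{e,f\}$. Let $c$ be the common vertex of $e$ and $f$. The sides of $N-c$ are $A_e-c$ and $A_f-c$. It follows that $Q$ dominates $G_0$ and that $G-c$ is bipartite. Since $Q+c$ is a triangle, it suffices to split at $c$.

Case $\mathcal E=\{e\}$. Write $Q=\{t\}$, and number the vertices of $C$ cyclically so that $e=\{c_1,c_2\}$ and the nontrivial bead, if there is one, lies on $\{c_2,c_3\}$. We split at $c_2$. In the bipartite graph $G_0-c_2$, the vertex $t$ is adjacent to the whole opposite side, of size $p$ say. The other vertices on the side of $t$ have nested neighbourhoods of sizes $1,\ldots,p$. Indeed, in increasing order they are $b_1,\ldots,b_q,c_3$ for the triangle and $c_3,c_5$ for the pentagon, followed by $t_{e,1},\ldots,t_{e,k_e-1}$. So $G_0-c_2\cong H_p-a_0$ is a tail rooted at $t$, and $(G-c_2,\{t\})$ is good.

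We split the remaining pair $(G,\{t,c_2\})$ at $c_1$. The triangle $\{t,c_1,c_2\}$ dominates $G_0$. If $C$ is a triangle, then $\{t,c_2\}$ dominates the bipartite graph $G_0-c_1$. If $C$ is a pentagon, we split $(G-c_1,\{t,c_2\})$ once more, at $c_4$. Then $\{t,c_2,c_4\}$ dominates $G_0-c_1$, while $G_0-c_1-c_4$ consists of the isolated vertex $c_5$ and a graph dominated by $\{t,c_2\}$.
\end{proof}

\section{Serre's condition and tight sets}\label{sec:tight}

In this section $G$ is a connected non-bipartite graph on $V=[n]$ such that $R(G)$ satisfies $(S_2)$. We derive the combinatorial consequences of this assumption.

By Hartshorne's theorem \cite[Corollary 2.4 and Remark 2.4.1]{Ha}, the spectrum of a catenary local ring satisfying $(S_2)$ is equidimensional and connected in codimension one. Consequently $(S_2)$ for $R(G)$ is equivalent to the condition that $\Ext^i_S(R(G),S)$ is supported in codimension at least $i+2$ for all $i>\height I_G$. Over $\mathbb Z$ the ring $R(G)$ is free as an abelian group. So $\height I_G$ does not depend on $K$, and a graded free resolution over $\mathbb Z[x,y]$ specializes to one over every field. In each degree, $\Ext^i$ is therefore no larger over $\mathbb C$ than over $K$. Hence $(S_2)$ holds over $\mathbb C$, and \emph{we assume that $K=\mathbb C$}.

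The zero set $X$ of $I_G$ consists of the points $p=(p_i)\in(\mathbb C^2)^n$ such that $p_i\perp p_j$ for every edge $\{i,j\}$, with respect to the form $xx'-yy'$. Exactly two lines $\ell_+,\ell_-$ of $\mathbb C^2$ satisfy $\ell=\ell^\perp$. Let $U\subseteq V$, and let $\varepsilon$ assign a sign to each non-bipartite component of $U$. We define $X_U^\varepsilon$ by the following conditions:
\begin{enumerate}
\item $p_i=0$ for $i\notin U$;
\item on each non-bipartite component all $p_i$ lie in $\ell_+$ or all lie in $\ell_-$, according to its sign;
\item for each bipartite component there is a line $\ell$ such that $p_i\in\ell$ on one side and $p_i\in\ell^\perp$ on the other.
\end{enumerate}
We write $X_U$ when all signs are positive. These sets cover $X$, and $X_U^\varepsilon$ is closed and irreducible of dimension $\omega(U)$. For $U_1\subseteq U$ we have
\begin{equation}\label{eq:dim}
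\dim\{p\in X_U^\varepsilon:p_i=0\text{ for }i\notin U_1\}\leq\omega(U)-|U\setminus U_1|.
\end{equation}

The \emph{classes} of $U$ are the sides of its bipartite components, together with the union of all its non-bipartite components. A vertex $z\notin U$ is \emph{blocked} if it is adjacent to two different classes. We call $U$ \emph{tight} if $\omega(U)=n$, and we call a component of a tight set a \emph{piece}.

Parts (a) and (b) of the next lemma reflect the known description of the minimal primes (see \cite{KSW}, \cite{HMSW} and \cite[Section 2]{DJS}). Part (c) is the analogue of \cite[Theorem 3.5]{BMS2}.

\begin{Lemma}\label{lem:tight}
\begin{enumerate}
\item[(a)] We have $\omega(U)\leq n$ for all $U$, and $U$ is tight if and only if all vertices outside $U$ are blocked.
\item[(b)] Let $N\subseteq V$ be connected and non-bipartite, and let $T$ be the set of vertices outside $N$ adjacent to $N$. If each vertex of $T$ has a neighbour outside $N\cup T$, then $V\setminus T$ is tight.
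\item[(c)] If $U\neq V$ is tight, then $U+z$ is tight for some $z\notin U$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that, at a general point of $X_U^\varepsilon$, every $z\notin U$ has two neighbours with independent vectors. All nearby points of $X$ then have support $U$ and lie in $X_U^\varepsilon$, so $X_U^\varepsilon$ is an irreducible component of $X$. Taking $U=V$, we see that all irreducible components have dimension $n$. This gives the inequality in (a), and shows that $U$ is tight if all outside vertices are blocked. Conversely, if $z$ is not blocked, then $\omega(U+z)>\omega(U)$. For (b), give the sign $+$ to $N$ and the sign $-$ to the other non-bipartite components of $V\setminus T$.

For (c), choose $p\in X_V$ with support $U$. It lies on both $X_V$ and $X_U$. By Hartshorne's theorem at $p$, some other irreducible component $X_{U'}^\varepsilon$ through $p$ meets $X_U$ in dimension $n-1$. We have $U'\supseteq U$. Also $U'\neq U$, since otherwise $p$ forces all signs to be positive. By \eqref{eq:dim}, $|U'\setminus U|=1$.
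\end{proof}

If $M$ is a non-bipartite component of a tight set $U$, part (a) gives
\begin{equation}\label{eq:count}
\beta(M\setminus Z)\leq|Z|\qquad\text{for all }Z\subseteq M,
\end{equation}
with equality if and only if $U\setminus Z$ is tight.

A vertex $v$ of a tight set $U$ is \emph{removable} if one of the following holds:
\begin{enumerate}
\item[(R1)] $U-v$ is tight;
\item[(R2)] $v$ has a neighbour $z\notin U$ whose other neighbours in $U$ all lie in a single class of $U$.
\end{enumerate}

\begin{Proposition}\label{prop:remove}
Let $M$ be a component of a tight set $U$, and let $Q\subseteq M$ satisfy $\beta(Q)>\beta(M)$. Then $M\setminus Q$ contains a removable vertex.
\end{Proposition}
\begin{proof}
Put $U_1=(U\setminus M)\cup Q$. Let $p$ be obtained from a general point of $X_U$ by setting the vectors outside $U_1$ to zero. Then $p\in X_{U_1}$. Since $\omega(U_1)>n-|U\setminus U_1|$, inequality \eqref{eq:dim} shows that $X_{U_1}\not\subseteq X_U$. Thus $p$ lies on more than one irreducible component of $X$. By Hartshorne's theorem there is an irreducible component $X'=X_{U'}^\varepsilon\neq X_U$ such that $X_U\cap X'$ contains an irreducible variety $Y$ of dimension $n-1$ through $p$. The support $U_2$ of a general point of $Y$ satisfies $U_1\subseteq U_2\subseteq U\cap U'$, and $|U\setminus U_2|\leq1$ by \eqref{eq:dim}.

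Every component of $U$ meets $U_1$. This has two consequences. First, $U'\neq U$, since otherwise $p$ forces $X'=X_U$. Second, near $p$ a point of $X_U$ determines continuously the lines of all classes of $U$. These lines are distinct at $p$, hence at a general point of $Y$.

If $U'\subseteq U$, then $U'=U_2=U-v$ with $v\in M\setminus Q$, and (R1) holds. Otherwise take $z\in U'\setminus U$. On $X'$ the vectors of the neighbours of $z$ lie on one line. Therefore the neighbours of $z$ in $U_2$ lie in a single class of $U$. As $z$ is blocked, it has a neighbour $v\in U\setminus U_2$, and (R2) holds.
\end{proof}

\begin{Corollary}\label{cor:W}
Let $M$ be a non-bipartite component of a tight set $U$, and let $W$ be the set of removable vertices of $M$.
\begin{enumerate}
\item[(a)] $W$ dominates $M$ and contains an odd cycle.
\item[(b)] If $v\in M$ and $z$ are as in {\rm(R2)}, then $v$ is the only neighbour of $z$ in $M$, and $U-v+z$ is tight.
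\item[(c)] If $v\in W$, then the components of $M-v$ are pieces.
\end{enumerate}
\end{Corollary}
\begin{proof}
If $w\in M\setminus W$ were not adjacent to $W$, then $Q=W+w$ would contradict Proposition \ref{prop:remove}. If $W$ were bipartite, so would $Q=W$. In (b) the vertex $z$ is blocked, so its other neighbours lie in a side of a bipartite component. Hence $\omega(U-v+z)=n+\beta(M-v)$, and this must equal $n$. Part (c) follows.
\end{proof}

\section{The structure of the graph}\label{sec:structure}

Our goal now is the converse of Theorem \ref{the:cm}. Until Theorem \ref{the:main} we keep the assumptions of Section \ref{sec:tight}.

Let $N$ be a non-bipartite piece with as few vertices as possible, and let $T$ be the set of vertices outside $N$ adjacent to $N$. Each of them is blocked by a tight set having $N$ as a component, so it has a neighbour outside $N\cup T$. By Lemma \ref{lem:tight}, $U_0=V\setminus T$ is tight, and we can write $T=\{t_1,\ldots,t_k\}$ so that all sets $U_0\cup\{t_1,\ldots,t_j\}$ are tight. Adding $t_j$ lowers $\beta$ by exactly one, and $t_j$ is adjacent to $N$. Hence the bipartite components of $U_0$ can be listed as $B_1,\ldots,B_k$, where $t_j$ is adjacent to $B_j$ and to no $B_i$ with $i>j$.

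Let $\preceq$ be the partial order on $[k]$ generated by setting $i\preceq j$ when $t_j$ is adjacent to $B_i$. For a down-set $L$ of this order, $U_L=U_0\cup\{t_i:i\in L\}$ is tight. We denote by $M_L$ its component containing $N$, and we put $L(j)=\{i:i\preceq j\}$.

\begin{Lemma}\label{lem:minimal}
\begin{enumerate}
\item[(a)] $N$ has no cut vertex.
\item[(b)] Let $L$ be a down-set. Let $M$ be a component of a tight set $U$ such that $N\cup\{t_i:i\in L\}\subseteq M\subseteq M_L$ and $M$ meets $B_i$ for all $i\in L$. If $v\in M$ and $z$ are as in {\rm(R2)}, then $z\notin T$. In particular, in $U_L$ every removable vertex of $M_L$ satisfies {\rm(R1)}.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) If $N-v$ is disconnected, it has a non-bipartite component $N'$ by \eqref{eq:count}. The vertices outside $N'$ adjacent to $N'$ lie in $T+v$, and each of them has a neighbour outside $N'\cup(T+v)$. By Lemma \ref{lem:tight}(b), $N'$ is a piece, against the choice of $N$.

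(b) If $z\in T$, then $v\in N$ by Corollary \ref{cor:W}(b). Delete the vertices $t_i$, $i\in L$, from the tight set $U-v+z$. This creates at least $|L|$ bipartite components inside the sets $B_i$, as well as the component $N-v$. By Lemma \ref{lem:tight}(a), the resulting set is tight and $N-v$ is non-bipartite. This again contradicts the choice of $N$.
\end{proof}

\begin{Lemma}\label{lem:bridge}
Let $C$ be an odd cycle in a graph $M$, let $t\in C$, and assume that $M-c$ is bipartite for all $c\in C-t$. Then each component $D$ of $M\setminus C$ is bipartite, and each vertex of $C$ is adjacent to at most one side of $D$. If two vertices of $C$ are adjacent to $D$, then one of the following holds:
\begin{enumerate}
\item they are consecutive on $C$ and adjacent to opposite sides of $D$;
\item they are the neighbours of $t$ on $C$, they are adjacent to the same side of $D$, and $M-t$ is non-bipartite.
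\end{enumerate}
\end{Lemma}
\begin{proof}
For $u\in C$ the set $D+u$ misses a vertex of $C-t$, so it is bipartite. A path through $D$ between two vertices of $C$ forms an odd cycle with one of the two arcs between them. This cycle contains $C-t$. Hence the other arc, which has the same parity as the path, has no interior vertex except possibly $t$.
\end{proof}

Several times below we add the inequalities \eqref{eq:count} for two colour classes. This device comes from the proof of \cite[Proposition 2.3]{BMS1}.

\begin{Lemma}\label{lem:ring}
Let $M$ be a piece containing an odd cycle $C$ such that $M-c$ is connected and bipartite for all $c\in C$. Then $C$ is induced and $M$ has no cut vertex. Each component of $M\setminus C$ is adjacent to exactly two vertices of $C$. These form an edge and are adjacent to opposite sides, and different components give different edges.
\end{Lemma}
\begin{proof}
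A chord would give an odd cycle missing a vertex of $C$. A component $D$ of $M\setminus C$ is adjacent to at least two vertices of $C$, since each $M-c$ is connected. By Lemma \ref{lem:bridge} there are exactly two, say $a$ and $b$, and they are as stated. If a second component were adjacent to $a$ and $b$, we would have $\beta(M-a-b)\geq3$, against \eqref{eq:count}.

Suppose that $v\in D$ is a cut vertex of $M$, and let $P\subseteq D$ be a component of $M-v$ that misses $C$. Let $A,A'$ be the colour classes of $(D\setminus P)+a+b$, with $v\in A$. Then $\beta(M\setminus A)\geq|A'|+1$ and $\beta(M\setminus A')\geq|A|$, which contradicts \eqref{eq:count}.
\end{proof}

By Lemma \ref{lem:minimal} with $L=\emptyset$, the graph $N-v$ is connected and bipartite for each $v\in N$ that is removable in $U_0$. Such a vertex lies on all odd cycles of $N$. By Corollary \ref{cor:W}(a), these vertices form an odd cycle $C$ dominating $N$, and Lemma \ref{lem:ring} applies. For an edge $e$ of $C$, let $D_e$ be the corresponding component of $N\setminus C$, or the empty set if there is none. Each vertex of $D_e$ is adjacent to an end of $e$. If $D_e=\emptyset$, we define $A_e$ as in Section \ref{sec:pre}.

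\begin{Proposition}\label{prop:one}
For each $j\in[k]$ there is an edge $e_j$ of $C$ with $D_{e_j}=\emptyset$ and the following properties.
\begin{enumerate}
\item[(a)] The neighbours of $t_j$ in $N$ form the set $A_{e_j}$, and $|A_{e_j}|=(|N|+1)/2$. Every vertex of $N\setminus A_{e_j}$ is adjacent to an end of $e_j$.
\item[(b)] If $i\prec j$, then $e_i=e_j$, the set $B_i$ is a single vertex adjacent to $t_j$, and $t_i$ is not adjacent to $t_j$.
\item[(c)] $B_j+t_j$ is bipartite, and $N$ is the only non-bipartite component of $U_0$ to which $t_j$ is adjacent.
\end{enumerate}
\end{Proposition}
\begin{proof}
We use induction on $j$. Put $t=t_j$, $L=L(j)$ and $M^-=M_{L-j}$. By induction, $M^-$ is the union of $N$ and the sets $B_i+t_i$ with $i\prec j$. Choose a neighbour $w\in B_j$ of $t$, and a piece $M$ of minimum size such that
\[
M^-+t+w\subseteq M\subseteq M_L .
\]
The set $P=M\setminus(M^-+t)$ is joined to the rest of $M$ only through $t$, and $M\setminus N$ is connected by the definition of $L$. Fix a tight set having $M$ as a component, and let $W$ be the set of removable vertices of $M$.

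\emph{Step 1: $W$ contains an induced odd cycle $C'\subseteq N+t$.}
By minimality and Corollary \ref{cor:W}(c), $W\subseteq M^-+t+w$. All outside neighbours of $M^-$ are in $T$. So Lemma \ref{lem:minimal}(b) shows that for $v\in W\cap M^-$ the graph $M-v$ has a bipartite component $P_v$. For $i\prec j$ the graph $M-t_i$ is connected and contains $N$, hence $t_i\notin W$. Thus an induced odd cycle $C'\subseteq W$ lies in $N+t$, or in $B_i+t$ for some $i\prec j$.

In the second case $C'$ contains $t$ and two vertices $v,v'\in B_i$. The sets $P_v,P_{v'}$ lie in $B_i$, miss $C'$, and are disjoint. By induction $(B_i+t_i)\setminus(P_v\cup P_{v'})$ is bipartite, with colour classes $A\ni t_i$ and $A'$. In the piece $M_{L(i)}$ we find
\begin{align*}
\beta(M_{L(i)}\setminus A)&\geq|A'|+|A\cap\{v,v'\}|,\\
\beta(M_{L(i)}\setminus A')&\geq|A|-1+|A'\cap\{v,v'\}|.
\end{align*}
The sum contradicts \eqref{eq:count}.

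\emph{Step 2: $C'$ passes through $t$ and contains $W\cap N$.}
Suppose that only one vertex $v$ of $N$ is adjacent to $M\setminus N$. Then $C'\subseteq N$. For $c\in C'-v$ the graph $M-c$ is connected, hence bipartite. So $M\setminus N$ is a bipartite component of $M-v$, and \eqref{eq:count} shows that $N-v$ is a non-bipartite piece. This is impossible.

Therefore $M-c$ is connected for all $c\in N$. It is bipartite when $c\in W\cap N$, so these vertices lie on $C'$. Since $t$ is a cut vertex of $M$, Lemma \ref{lem:ring} excludes $C'\subseteq N$. We write $C'=t,c_1,\ldots,c_r$, where $r$ is even and $W\cap N=\{c_1,\ldots,c_r\}$.

\emph{Step 3: $r=2$ and $W\subseteq\{c_1,c_2,t,w\}$.}
Let $F$ be the union of $\{c_2,\ldots,c_{r-1}\}$ and those components of $M\setminus C'$ to which some $c_i$ and $c_{i+1}$ are adjacent on opposite sides. By Lemma \ref{lem:bridge} and since $r$ is even, no third vertex of $C'$ is adjacent to such a component. Hence $F$ is joined to the rest of $M$ only through $c_1$ and $c_r$, and $F+c_1+c_r$ is connected and bipartite.

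Consider any other component of $M\setminus C'$. As each $M-c_i$ is connected, the same lemma shows that only $c_1,c_r,t$ can be adjacent to it, with $c_1,c_r$ on one side and $t$ on the other. We obtain a partition
\[
M\setminus(F\cup P)=A\sqcup A',\qquad c_1,c_r\in A,\quad t\in A',
\]
with no edge inside $A$ or $A'$, except for $\{c_1,c_2\}$ when $r=2$.

In the bipartite graph $M\setminus A$ the vertices of $A'$ lie in distinct components, none of which meets $F$. Among the bipartite components of $M\setminus A'$ are the $|A|-2$ vertices of $A\setminus\{c_1,c_r\}$, the set $F+c_1+c_r$, and the component of $w$. Thus
\[
|A'|+\beta(F)\leq\beta(M\setminus A)\leq|A|\leq\beta(M\setminus A')\leq|A'|.
\]
It follows that $F=\emptyset$, $r=2$ and $|A|=|A'|$. If $W$ contained a vertex $v\in B_i$ with $i\prec j$, then $P_v\subseteq B_i$. The same count with $A\setminus P_v$ and $A'\setminus P_v$ would then have the extra component $P_v$, a contradiction.

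\emph{Step 4: conclusion.}
Put $e_j=\{c_1,c_2\}$. Both ends lie on all odd cycles of $N$, so $e_j$ is an edge of $C$. The partition shows that $D_{e_j}=\emptyset$ and $A\cap N=A_{e_j}$. Since $W$ dominates $M$, all vertices of $A$ are adjacent to $t$, and all vertices of $A'$ are adjacent to $c_1$ or $c_2$. For $i\prec j$ this forces $B_i\subseteq A$. So $B_i$ is a single vertex and $t_i\in A'$. The ends of $e_i$ are adjacent to $t_i$, hence lie in $A$, and $e_i=e_j$. Together with $|A|=|A'|$, this proves (a) and (b).

Finally, apply Corollary \ref{cor:W}(a) to the component $M_L$ of $U_L$. A vertex of $N\setminus A_{e_j}$ has no neighbour in $M_L\setminus N$, so some $c\in N$ is removable. It satisfies (R1), and $M_L-c$ is connected. Hence $M_L-c$ is bipartite, which gives (c).
\end{proof}

\begin{Proposition}\label{prop:two}
If $i,j\in[k]$ are incomparable, then $t_i$ and $t_j$ are adjacent, and $e_i,e_j$ have exactly one common vertex.
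\end{Proposition}
\begin{proof}
Put $L=L(i)\cup L(j)$, and let $W$ be the set of removable vertices of $M_L$ in $U_L$. They all satisfy (R1). For $h\in L\setminus\{i,j\}$, deleting $t_h$ or the single vertex of $B_h$ leaves $M_L$ connected and non-bipartite, so these vertices are not in $W$. For $c\in W\cap N$ the graph $M_L-c$ is connected, hence bipartite. As $e_i+t_i$ and $e_j+t_j$ are triangles, $c\in e_i\cap e_j$.

The bipartite graphs $B_i+t_i$ and $B_j+t_j$ are joined to the rest of $M_L$ only through $t_i$ and $t_j$. So an odd cycle in $W$ lies in $(e_i\cap e_j)+t_i+t_j$. If $e_i\neq e_j$, the assertion follows.

Suppose that $e_i=e_j=e$. Deleting one end of $e$ makes $M_L$ bipartite, and all $t_h$ with $h\in L$ are adjacent to the other end. Hence they are pairwise non-adjacent. Now delete $A_e$ and the vertices $B_h$ with $h\in L\setminus\{i,j\}$. We have removed $|A_e|+|L|-2$ vertices and left $|A_e|-1+|L|$ bipartite components, against \eqref{eq:count}.
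\end{proof}

For $Y\subseteq N$, let $\Gamma(Y)$ be the set of vertices of $N$ adjacent to $Y$.

\begin{Lemma}\label{lem:beads}
For every edge $e=\{a,b\}$ of $C$, the graph $D_e+a+b$ is a bead with ends $a,b$.
\end{Lemma}
\begin{proof}
We may assume that $D_e\neq\emptyset$. Let $A$ be the side of $D_e$ whose vertices are adjacent to $b$, and let $A'$ be the other side. For $\emptyset\neq Y\subseteq A'$ the set $U_0\setminus\Gamma(Y)$ is tight. Indeed, each vertex of $\Gamma(Y)\subseteq A+a$ is adjacent to $b$ and to an isolated vertex in $Y$. Each $t_j$ is adjacent to $B_j$ and to an end of $e_j$ outside the independent set $A+a$. Counting components gives
\begin{equation}\label{eq:hall}
|\Gamma(Y)|-1=|\{w\in A':\Gamma(w)\subseteq\Gamma(Y)\}|.
\end{equation}
In particular $A$ and $A'$ have the same size $q$.

The set $U_0-a$ is tight. Suppose that $U=U_0\setminus\{a,a_1,\ldots,a_{i-1}\}$ is tight, with $a_h\in A$ and $i\leq q$, and let $M$ be its component containing $b$. Since $U\setminus A$ is tight too, Proposition \ref{prop:remove} applies to $Q=M\setminus A$ and gives a removable vertex $a_i\in A$. It does not satisfy (R2): its neighbours outside $U$ lie in $T$, and each $t_j$ is adjacent to $B_j$ and to $N\setminus(A+a)$. So $U-a_i$ is tight, and deleting $a_i$ isolates exactly one new vertex $b_i\in A'$. In this way we number $A$ and $A'$ so that
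\[
a_i\in\Gamma(b_i)\subseteq\{a,a_1,\ldots,a_i\}.
\]

For $i<q$ the vertices $a_i$ and $b_{i+1}$ are adjacent. Otherwise, deleting the $q$ vertices $a,a_1,\ldots,a_{i-1},b_{i+2},\ldots,b_q,b$ from $N$ would leave $q+1$ bipartite components. Finally, $\Gamma(b_h)\subseteq\Gamma(b_j)$ implies $a_h\in\Gamma(b_j)$, and the converse holds by \eqref{eq:hall} for $Y=\{b_j\}$. Descending from $h=j$, we get $\Gamma(b_j)=\{a,a_1,\ldots,a_j\}$.
\end{proof}

\begin{Lemma}\label{lem:shape}
$N$ is a necklace. If $T\neq\emptyset$, then either $N$ is the $5$-cycle, or $C$ is a triangle and at most one bead is nontrivial.
\end{Lemma}
\begin{proof}
Let $T=\emptyset$, so that $G=N$. Suppose that a trivial bead $\{c_1,c_2\}$ lies between two nontrivial ones. In the nontrivial bead at $c_i$, choose a neighbour $w_i$ of $c_i$ of degree two in $G$, and let $v_i$ be its other neighbour. When $c_1,v_1,c_2,v_2$ are deleted, each of them is blocked, by $w_i$ and the other end of its bead. But only three components remain, which contradicts Lemma \ref{lem:tight}(a).

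Now let $T\neq\emptyset$. Write $C=c_1,\ldots,c_m$ with $e_1=\{c_1,c_2\}$, and put $A=A_{e_1}$ and $A'=N\setminus A$. Every vertex of $A'$ is adjacent to $c_1$ or $c_2$. Hence $m\leq5$, and for $m=5$ the two beads at $c_4$ are trivial. If the assertion fails, then up to symmetry both $D=D_{\{c_2,c_3\}}$ and $Y=A'\setminus\Gamma(c_2)$ are nonempty. We have
\[
c_1\in\Gamma(Y)\subseteq A\setminus(D+c_2),\qquad|\Gamma(Y)|\leq|A|-2 .
\]

Let $U=(U_0+t_1)\setminus\Gamma(Y)$. Each vertex of $\Gamma(Y)$ is adjacent to $t_1$ and to a vertex of $Y$, which is isolated in $U$. Each $t_j$ with $j>1$ is adjacent to the component $B_j$ and, by Proposition \ref{prop:one}(a), to at least two vertices of $N\cap U$. Hence $U$ is tight, and no vertex of $A\cap U$ satisfies (R2).

The component $M$ of $t_1$ in $U$ is bipartite. Every vertex of $A\cap U$ is adjacent to $t_1$, and every vertex of $A'\setminus Y$ is adjacent to $c_2$ and to $A\cap D$. So no vertex of $A\cap U$ disconnects $M$, and none satisfies (R1). On the other hand, $M\setminus\Gamma(w)$ is disconnected for $w\in A'\cap D$. This contradicts Proposition \ref{prop:remove}.
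\end{proof}

\begin{Lemma}\label{lem:tail}
If $j$ is maximal for $\preceq$, then $B_j+t_j$ is a tail with root $t_j$.
\end{Lemma}
\begin{proof}
Let $G'$ be the bipartite graph obtained from $B_j+t_j$ by attaching a new leaf at $t_j$. The graph $G\setminus(B_j+t_j)$ is connected and non-bipartite, and it has no edge to $B_j$. Hence, for $Z\subseteq B_j+t_j$, we have $\beta(G'\setminus Z)=\beta(G\setminus Z)+1$. Moreover, $Z$ is a cut set of $G'$ if and only if all its vertices are blocked by $V\setminus Z$. By Lemma \ref{lem:tight}(a) and (c), $G'$ satisfies Theorem \ref{the:bms}(d). Thus $G'$ is an admissible string $(0,q_1,\ldots,q_r)$ starting at the new leaf.

It remains to exclude $q_1=0<q_2$. In that case let $u$ be the neighbour of $t_j$ in $B_j$. In the bead $H_{q_2}$, choose a neighbour $w$ of $u$ of degree two in $G$, and let $v$ be its other neighbour. Take $c\in C\setminus e_j$ and put $U=U_0\setminus\{c,u,v\}$. The vertices $c$ and $t_j$ are adjacent to both sides of $N-c$. The other $t_i$ are adjacent to $N-c$ and $B_i$. The vertices $u,v$ are adjacent to the isolated vertex $w$ and to the other end of $H_{q_2}$. So all vertices outside $U$ are blocked, although $\omega(U)=n-1$, a contradiction.
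\end{proof}

We can now state the classification.

\begin{Theorem}\label{the:main}
For any graph $G$ and any field $K$, the following are equivalent:
\begin{enumerate}
\item[(a)] $S/I_G$ is Cohen-Macaulay;
\item[(b)] $S/I_G$ satisfies $(S_2)$;
\item[(c)] each component of $G$ is a single vertex, an admissible string, a necklace or a crowned necklace.
\end{enumerate}
\end{Theorem}
\begin{proof}
(a) $\Rightarrow$ (b) is clear, and (c) $\Rightarrow$ (a) follows from Theorems \ref{the:bms} and \ref{the:cm}.

(b) $\Rightarrow$ (c): By faithful flatness, $(S_2)$ passes to the ring of each component, so we may assume that $G$ is connected. If $G$ is bipartite, we use Hartshorne's theorem and Theorem \ref{the:bms}. Otherwise we use the notation of this section. If $T=\emptyset$, then $G$ is a necklace by Lemma \ref{lem:shape}.

Let $T\neq\emptyset$. By Proposition \ref{prop:one}(c), $V=N\cup T\cup B_1\cup\cdots\cup B_k$. By Propositions \ref{prop:one} and \ref{prop:two}, two indices $i,j$ are comparable exactly when $e_i=e_j$. So $([k],\preceq)$ is a disjoint union of chains, indexed by the set $\mathcal E=\{e_1,\ldots,e_k\}$ of pairwise intersecting edges. The same propositions show that the vertices $t_j$, together with the single vertices $B_i$ for non-maximal $i$, are joined exactly as in part (3) of the definition of a crowned necklace. Parts (1) and (4) hold by Lemmas \ref{lem:shape} and \ref{lem:tail}.
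\end{proof}

\begin{Corollary}\label{cor:lss}
Theorem \ref{the:main} also holds for the Lov\'asz-Saks-Schrijver ideal $(x_ix_j+y_iy_j:\{i,j\}\in E(G))$ over any field, and for the permanental edge ideal $(x_iy_j+x_jy_i:\{i,j\}\in E(G))$ in characteristic different from $2$.
\end{Corollary}
\begin{proof}
Conditions (a) and (b) are not affected by a finite field extension. The substitution $y_i\mapsto\sqrt{-1}\,y_i$ carries the first ideal to $I_G$, and $(x_i,y_i)\mapsto(x_i+y_i,x_i-y_i)$ carries the second ideal to $I_G$.
\end{proof}

The connected non-bipartite chordal graphs in our list are the triangle and the graphs obtained from two triangles with a common edge by attaching a path at a vertex of degree two. The connected non-bipartite cactus graphs in it are the odd cycles. We thus recover the Cohen-Macaulay classifications of \cite{DJS}.

\begin{Example}\label{ex:acc}
Let $K=\mathbb C$. Take the cycle $c_1,\ldots,c_5$, add a path $c_2,u,v,c_3$, and call the resulting necklace $N$. Let $G$ be obtained by adding a vertex $t$ adjacent to $c_1,c_2,c_4,v$, and a leaf at $t$. The ideal $I_G$ is radical by \cite{KSW}, and every odd cycle of $G$ contains $c_1$. So the minimal primes correspond, up to a choice of sign, to the sets $Z$ all of whose vertices are blocked by $V(G)\setminus Z$. Those containing $t$ are obtained by adding $t$ to the corresponding sets of $N$. The others are
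\[
\emptyset,\ \{c_1\},\ \{c_2\},\ \{c_1,c_4\},\ \{c_2,v\},\ \{c_2,c_4,v\},\ \{c_1,c_2,c_4,v\}.
\]
In every case $\beta(G\setminus Z)=|Z|$, so $I_G$ is unmixed. Moreover, each nonempty set in this family stays in the family after deleting a suitable vertex. This is the accessibility condition of \cite{BMS2}. Nevertheless, $S/I_G$ does not satisfy $(S_2)$. Indeed, deleting $c_2$ and $v$ from the tight set $V(G)\setminus\{c_1,c_4\}$ isolates $u$, while neither $c_2$ nor $v$ is removable, so the conclusion of Proposition \ref{prop:remove} fails.
\end{Example}

\end{document}
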